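# Single particle momentum distributions for N-body bound states in two dimensions: the complete next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the full $q^{-6}$ term of the one-body momentum density for bound states of any number of particles in a plane, with arbitrary masses and zero-range interactions. It consists of a constant and one three-body contact per triple of particles, each multiplied by a state-independent function. For identical bosons this function is an explicit cubic polynomial in $\ln q$. The remainder is smaller by a power of $q$. Earlier results gave the leading logarithm for three particles, whose coefficient we correct.

## 1 Introduction

The number of spatial dimensions governs what happens when three particles come close together. In 3D, three resonant bosons form an infinite tower of Efimov states [1] and require a three-body parameter. In 2D the dimer energy $E_2$ is the only scale. There are two trimers [2], and larger numbers of bosons form universal droplets [3–5].

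This difference is visible in the one-body momentum density $n(q)$. In both cases the leading tail is $C_2/q^4$, where $C_2$ is Tan's contact [6,7]. In 3D the next term is a known log-periodic function divided by $q^5$, and its amplitude is the three-body contact [8,9]. Related tails have been obtained in noninteger dimensions [10].

Much less is known in 2D. Bellotti et al. [11,12] showed that the ansatz $f(q)\propto\ln q/q^2$ solves the three-body equation to leading logarithmic accuracy, and deduced a term $\ln^3q/q^6$ in $n(q)$. Bellotti and Yamashita [13] tabulated these results. The neglected terms are smaller only by $1/\ln q$, and we know of no corresponding result for more than three particles. The closest recent work is by Liang, Yu and Tan [14]. They studied the zero-energy scattering state of three bosons and found that its leading large-distance term is a cubic polynomial in the logarithm of the hyperradius.

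Here we consider any bound state of $N\ge3$ particles that lies below the breakup threshold. We prove that the angle-averaged density of a given particle obeys, for every $\delta<1/4$,

$$
n(q)=\frac{C_2}{q^4}+\frac1{q^6}\Big[\sum_XC_X\,U_X(q)+D\Big]+O(q^{-6-\delta}).\tag{1}
$$

The sum runs over the triples $X$ that contain this particle and at least two interacting pairs. The state enters only through the numbers $C_2$, $C_X\ge0$ and $D$. Each $U_X$ is fixed by the masses and dimer energies of its triple.

For $N$ identical bosons of mass $m$, with $\hbar=1$, the result is

$$
n(q)=\frac{C_2}{q^4}+\frac{C_3\,\mathcal P(L)+D}{q^6}+O(q^{-6-\delta}),\qquad L=\ln\frac{27q^2}{64\,m|E_2|},\tag{2}
$$

$$
\mathcal P(L)=11L^3-(3+27\ell)L^2-(6-90\ell+54\beta)L,\qquad \ell=\ln\tfrac43,\quad \beta=\tfrac{\pi^2}{6}-\mathrm{Li}_2(\tfrac14).\tag{3}
$$

The polynomial is the same for every $N$ and every bound state, and there are no corrections in powers of $1/\ln q$.

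Section 2 sets up the integral equations, and Section 3 solves them at large momentum. Section 4 proves Eq. (1). Section 5 evaluates the functions $U_X$ and collects the results in two tables.

## 2 Integral equations for bound states

The particles have masses $m_j$ and zero total momentum. Each pair either does not interact or has a zero-range interaction with dimer energy $-\epsilon_\sigma$. The labels $\sigma,\tau$ run over interacting pairs.

The scaled momenta $\mathbf q_j/\sqrt{2m_j}$ form a vector $\mathbf P\in V\otimes\mathbb R^2$, with $V\cong\mathbb R^{N-1}$, and the kinetic energy is $P^2$. A pair corresponds to a unit vector $e_\sigma\in V$. Its scaled relative momentum is $\mathbf p_\sigma=e_\sigma\cdot\mathbf P$, and $\mathbf K_\sigma$ denotes the rest of $\mathbf P$. At energy $-\kappa^2$ we write $\langle\,\cdot\,\rangle=(\kappa^2+|\cdot|^2)^{1/2}$ and define

$$
Bf=\sum_\sigma\frac{f_\sigma(\mathbf K_\sigma)}{\langle P\rangle^2},\qquad
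(\mathcal Lf)_\sigma=\ln\frac{\langle K_\sigma\rangle^2}{\epsilon_\sigma}f_\sigma-\sum_{\tau\ne\sigma}T_{\sigma\tau}f_\tau,\qquad
T_{\sigma\tau}f_\tau=\int\frac{d^2p_\sigma}{\pi}\frac{f_\tau}{\langle P\rangle^2}.\tag{4}
$$

We use the standard zero-range Hamiltonian $H$ [15–17]. For large $\kappa$ its resolvent is

$$
(H+\kappa^2)^{-1}=\langle P\rangle^{-2}+\pi^{-1}B\mathcal L^{-1}B^\dagger .\tag{5}
$$

Its eigenfunctions at negative energy are $\Psi=Bf$, where the spectator functions $f_\sigma\in L^2$ solve $\mathcal Lf=0$. We take $\|\Psi\|=1$ and assume that the eigenvalue is isolated and of finite multiplicity within its permutation symmetry class. The sign $\lesssim$ hides constants that may depend on the state but not on the momenta.

A plane $X\subset V$ spanned by two of the $e_\sigma$ will be called a *cluster*. It describes either three particles or two disjoint pairs, and it contains $\nu=2$ or $3$ interacting pairs. We split $\mathbf P=(\mathbf Q,\mathbf w)$ with $\mathbf w\in X\otimes\mathbb R^2$, and put $\lambda=\langle Q\rangle$. For $N=3$ the variable $\mathbf Q$ is absent.

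For $\sigma\in X$ we have $\mathbf w=(\mathbf p_\sigma,\mathbf k_\sigma)$ and $\mathbf K_\sigma=(\mathbf Q,\mathbf k_\sigma)$. If $\sigma$ and $\tau$ span $X$, then

$$
T_{\sigma\tau}f(\mathbf Q,\mathbf k)=\frac1\pi\int\frac{d^2k'\,f(\mathbf Q,\mathbf k')}{k^2+k'^2+2c\,\mathbf k\cdot\mathbf k'+S\lambda^2},\qquad S=1-c^2.\tag{6}
$$

Here $c^2=(e_\sigma\cdot e_\tau)^2$. It equals $m_im_k/[(m_i+m_j)(m_j+m_k)]$ for the pairs $ij$ and $jk$, and it vanishes for disjoint pairs.

We first need a decay estimate. Let $d_\tau$ be the minimum of $\langle Q_Y\rangle$ over all clusters $Y\ni\tau$. For $Y\ne X$, the vector $\mathbf Q_Y$ is an affine function of $\mathbf k_\tau$ with nonzero slope. Hence

$$
\langle Q_Y\rangle\gtrsim\langle\mathbf k_\tau-\mathbf k_Y\rangle,\tag{7}
$$

where $\mathbf k_Y$ is linear in $\mathbf Q$. For $0\le\gamma<1$ this gives the $L^2$ bound

$$
\big\|\langle K\rangle^\gamma\lambda^\gamma\,T_{\sigma\tau}f\big\|\lesssim\big\|\langle K\rangle^\gamma d_\tau^\gamma f\big\|.\tag{8}
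$$

To see this, fix $\mathbf Q$ and scale $(\mathbf k,\mathbf k',\mathbf k_Y)=\lambda(\mathbf u,\mathbf u',\mathbf u_Y)$. The $\mathbf u_Y$ are bounded, and the weighted kernel is at most a constant times

$$
\frac{(1+u^2)^{\gamma/2}(1+u'^2)^{-\gamma/2}}{1+u^2+u'^2}\Big[1+\sum_Y\frac{1_{|\mathbf u'-\mathbf u_Y|<1}}{|\mathbf u'-\mathbf u_Y|^{\gamma}}\Big].
$$

The first term passes Schur's test with the function $(1+u^2)^{-1/2}$. The other terms are Hilbert–Schmidt. This proves Eq. (8).

Since $d_\sigma\le\lambda$, the operator $T$ is bounded both in $L^2$ and in the weighted space. Above a large momentum cutoff, $T$ divided by the logarithm in Eq. (4) is therefore a contraction in both spaces. The part of $f$ below the cutoff belongs to both, and the Neumann series recovers the rest of $f$ from it. Thus

$$
\langle K\rangle^\gamma d_\sigma^\gamma f_\sigma\in L^2,\qquad \langle K\rangle^\gamma\lambda^\gamma\,T_{\sigma\tau}|f_\tau|\in L^2.\tag{9}
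$$

From now on $\gamma=15/16$ and $0<\delta<1/4$.

## 3 Spectator functions

Fix a cluster $X$ and the momentum $\mathbf Q$, and put $y=k^2$. Let $T^0$ be the operator (6) with $\lambda=0$. For $\sigma\in X$ the bound-state equation reads

$$
\ln\frac y{\epsilon_\sigma}f_\sigma-\sum_{\tau\in X\setminus\sigma}T^0_{\sigma\tau}f_\tau=j_\sigma,\tag{10}
$$

$$
j_\sigma=j^{\rm out}_\sigma-\ln\Big(1+\frac{\lambda^2}{k^2}\Big)f_\sigma+\sum_{\tau\in X\setminus\sigma}(T-T^0)_{\sigma\tau}f_\tau,\qquad j_\sigma^{\rm out}=\sum_{\tau\notin X}T_{\sigma\tau}f_\tau .\tag{11}
$$

The source $j$ has two useful properties. The first is the bound

$$
\mathcal E(\mathbf Q):=\sum_{\sigma\in X}\int d^2k\,\big[k^{-1/4}|f_\sigma|+(k^{1/4}+k^{-1/4})|j_\sigma|\big],\qquad\int d\mathbf Q\,\lambda\,\mathcal E^2<\infty.\tag{12}
$$

To prove it, let $\mathcal N(\mathbf Q)$ be the sum of the $L^2(d^2k)$ norms of the functions in Eq. (9), so that $\mathcal N\in L^2$. The Cauchy–Schwarz inequality and Eq. (7) give

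$$
\int d^2k\,k^{-a}|f_\sigma|\lesssim\lambda^{1-2\gamma}\mathcal N\quad(1-\gamma<a<1),\qquad\int d^2k\,k^{\pm1/4}|j_\sigma^{\rm out}|\lesssim\lambda^{5/4-2\gamma}\mathcal N.
$$

For $0<a\le2$ we have $\ln(1+\lambda^2/k^2)\lesssim(\lambda/k)^a$, and the kernel of $T-T^0$ is $\lesssim\lambda^a(k^2+k'^2)^{-1-a/2}$. Take $a=3/8$ for the weight $k^{1/4}$ and $a=1/8$ for the weight $k^{-1/4}$. The last two terms of $j_\sigma$ then contribute at most $\lambda^{3/8}\sum_\tau\int(k^{-1/8}+k^{-3/8})|f_\tau|$. Altogether $\mathcal E\lesssim\lambda^{-1/2}\mathcal N$, as required.

The second property is a sum rule. Integrating Eq. (11) over $\mathbf k$ gives

$$
\int d^2k\,j_\sigma=\int\frac{d^4w}{\pi}\sum_{\tau\notin X}\frac{f_\tau}{\langle P\rangle^2}-\sum_{\tau\in X}\int d^2k\,\ln\Big(1+\frac{\lambda^2}{k^2}\Big)f_\tau .\tag{13}
$$

The right-hand side is the same for all $\sigma\in X$. This will force the spectator functions of a cluster to share a single amplitude.

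We now use the Mellin transform $\hat f(z,\phi)=\int_0^\infty dy\,y^{-z}f$, where $\phi$ is the polar angle of $\mathbf k$. This tool is familiar from the 3D problem [18,19]. As a function with values in $L^1(d\phi)$, $\hat f$ is holomorphic near $\mathrm{Re}\,z=1/8$. The transform $\hat j$ is holomorphic for $|\mathrm{Re}\,z|<1/8$ and is $\lesssim\mathcal E$ on the closed strip.

The operator $T^0$ becomes a convolution in the angle, with measure $d\phi/2\pi$ and kernel

$$
\mathcal M(z,\phi)=\int_0^\infty\frac{u^{z-1}du}{1+u+2c\sqrt u\cos\phi}=\frac{2\pi\sin[(1-2z)\vartheta]}{\sin2\pi z\,\sin\vartheta},\qquad\cos\vartheta=c\cos\phi.\tag{14}
$$

This kernel decays exponentially along vertical lines. Its only singularity in the strip is an angle-independent pole $1/z$. Equation (10) turns into an ordinary differential equation,

$$
\partial_z\hat f_\sigma+\ln\epsilon_\sigma\,\hat f_\sigma+\sum_{\tau\ne\sigma}\mathcal M_{\sigma\tau}\hat f_\tau=-\hat j_\sigma.\tag{15}
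$$

It continues $\hat f$ to the strip cut along the negative axis. By Gronwall's inequality, $\hat f$ is $\lesssim\mathcal E$ outside any fixed disc around the origin.

Only the $s$-wave can be singular at $z=0$. Expanding in $c^2$, we find that the $s$-wave part of Eq. (14) is

$$
M(z)=\frac{\pi}{\sin\pi z}\,{}_2F_1(z,1-z;1;c^2)=\frac1z-\ln S+z\Big[\frac{\pi^2}6-\mathrm{Li}_2(c^2)\Big]+O(z^2).\tag{16}
$$

The $s$-wave system thus has a regular singular point with residue matrix $\mathbf 1\mathbf 1^T-I$, where $\mathbf 1=(1,\dots,1)$ has $\nu$ components.

A power series $h=\sum_{n\ge1}h_nz^n$ solves this system if each $(n-1+\mathbf 1\mathbf 1^T)h_n$ equals $-\hat j_{n-1}$ plus a combination of lower coefficients. For $n=1$ the condition is solvable precisely because of the sum rule (13). For $n\ge2$ the matrix has an inverse of norm $1/(n-1)$, so the series converges, with a bound $\lesssim\mathcal E$.

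The same recursion gives $\nu-1$ holomorphic homogeneous solutions that vanish at $z=0$. The remaining Frobenius solution is

$$
\hat g(z)=z^{1-\nu}(\mathbf 1+a_1z+\dots)+\tilde h(z)\ln z,\tag{17}
$$

where $\tilde h$ is one of those holomorphic solutions. Therefore the $s$-wave part of $\hat f$ equals $A(\mathbf Q)\hat g+h$, with $h$ holomorphic, $h(0)=0$ and $|A|\lesssim\mathcal E$.

Let $\mathcal C$ be the circle $|z|=1/8$, run from $\arg z=-\pi$ to $\pi$. Fix a smooth step $\theta(y)$ that rises from $0$ at $y=1$ to $1$ at $y=2$. We define the real, state-independent functions

$$
G_\sigma(t)=\int_{\mathcal C}\frac{dz}{2\pi i}\,\frac{e^{zt}\hat g_\sigma(z)}z,\qquad g_\sigma=G_\sigma',\qquad\varphi_\sigma(y)=\frac d{dy}\big[\theta(y)G_\sigma(\ln y)\big].\tag{18}
$$

Shrinking the loop gives $G_\sigma\simeq t^{\nu-1}/(\nu-1)$ and $g_\sigma\simeq t^{\nu-2}$, with relative errors $O(1/t)$. For $y>2$ we have $\varphi_\sigma=g_\sigma(\ln y)/y$.

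Write $T^0f$ as an inverse Mellin integral and move the contour from $\mathrm{Re}\,z=1/8$ to $\mathrm{Re}\,z=-1/8$. This leaves an integral over $\mathcal C$, to which $h$ does not contribute because $h(0)=0$. Using the homogeneous equation for $\hat g$ and integrating by parts, we obtain

$$
\sum_{\tau\ne\sigma}T^0_{\sigma\tau}f_\tau=A\ln\frac y{\epsilon_\sigma}\,\varphi_\sigma(y)+O(\mathcal E\,y^{-9/8}).
$$

Equation (10) then gives, for all $k$ above a fixed value,

$$
f_\sigma=A(\mathbf Q)\,\varphi_\sigma+r_\sigma,\qquad|r_\sigma|\lesssim\mathcal E\,k^{-9/4}+|j_\sigma|.\tag{19}
$$

Let $\Omega_X$ be the cone $k>R\lambda$. We take $R$ so large that the cones of different clusters are disjoint. The remainder $r_\sigma=f_\sigma-A\varphi_\sigma$ satisfies

$$
\int d^2k\,\langle k\rangle^\delta|r_\sigma|\lesssim\mathcal E,\qquad\int d^2k\,r_\sigma=0,\qquad\int_{\Omega_X}d\mathbf K\,k^{2+2\delta}|r_\sigma|^2<\infty.\tag{20}
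$$

The first relation follows from Eqs. (12) and (19).

For the second, Cauchy's formula gives, for $0<z<1/8$,

$$
\int_0^\infty dt\,e^{-zt}G_\sigma=\frac{\hat g_\sigma(z)}z+\int_{\mathcal C}\frac{d\zeta}{2\pi i}\frac{\hat g_\sigma(\zeta)}{\zeta(z-\zeta)}.
$$

The last term stays bounded as $z\to0$. Hence $\hat\varphi=\hat g+O(z)$, and the $s$-wave part of $\hat r$ tends to $h(0)=0$.

For the third, note that in $\Omega_X$ we have $d_\sigma\gtrsim\lambda$, and $\langle Q_Y\rangle\gtrsim k$ for $Y\ne X$. There $|j_\sigma|\lesssim|j_\sigma^{\rm out}|+(\lambda/k)^2\big(|f_\sigma|+\sum T_{\sigma\tau}|f_\tau|\big)$. By Eq. (9), $k^{1+\delta}j_\sigma$ is square integrable on the cone, and Eq. (19) completes the argument.

We define the contact of the cluster as

$$
C_X=\int d\mathbf Q\,|A(\mathbf Q)|^2.\tag{21}
$$

It is finite by Eq. (12), and it is strictly positive in the ground state. Indeed, the quadratic form of $H+\kappa^2$ on $Bf$ is $\pi(f,\mathcal Lf)$, so $\mathcal L\ge0$ at the ground-state energy. Replacing $f$ by $|f|$ cannot raise this form. We may thus take $f\ge0$, and then no $f_\sigma$ vanishes identically. If $A$ vanished, the second relation in Eq. (20) would give $f_\sigma=0$.

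## 4 Momentum distribution

The momentum of the observed particle $i$ is $\mathbf q=v\cdot\mathbf P$ for a fixed $v\in V$, and we normalize $\int d^2q\,n=1$. To each cluster we attach a model wave function and its density,

$$
\Psi_X=\frac1{w^2}\sum_{\sigma\in X}\varphi_\sigma(k_\sigma^2),\qquad n_X(q)=\int d^4w\,\Psi_X^2\;\delta^2(\mathbf q-v\cdot\mathbf w).\tag{22}
$$

If particle $i$ is not in the cluster, $n_X$ vanishes for $q\neq0$. The quantities in Eq. (1) are

$$
U_X=q^6n_X-q^2\sum_{\sigma\in X}(v\cdot e_\sigma)^2\!\int d^2k\,\varphi_\sigma^2,\qquad C_2=\sum_\sigma(v\cdot e_\sigma)^2\|f_\sigma\|^2.\tag{23}
$$

For the moment we let the sum in Eq. (1) include disjoint pairs. Section 5 shows that they only change $D$.

We first prove Eq. (1) for smooth momentum windows. Let $\chi$ be radial and supported in $1/2<q<2$, and let $\Lambda\to\infty$. Then

$$
\int d^2q\,\chi(q/\Lambda)\,n(q)=\sum_{\sigma,\tau}\int d\mathbf P\,f_\sigma^*f_\tau\,Z,\qquad Z=\frac{\chi(v\cdot\mathbf P/\Lambda)}{(\kappa^2+P^2)^2}.
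$$

On the support of $Z$ we have $P\gtrsim\Lambda$. Hence $|Z|+\Lambda|\nabla Z|\lesssim(\Lambda^2+P^2)^{-2}$, where the gradient includes $\kappa$.

**Terms with $\sigma\ne\tau$.** These two pairs span one cluster $X$. Setting $\mathbf Q=0$ and $\kappa=0$ in $Z$ changes it by $\lesssim(\lambda/\Lambda)^\delta(\Lambda^2+w^2)^{-2}$.

Next insert $f=A\varphi+r$. In a term containing $r_\sigma$, we may subtract the value of $Z$ at $\mathbf k_\sigma=0$ with $\mathbf k_\tau$ fixed, because $\int r_\sigma=0$. The difference is $\lesssim(k_\sigma/\Lambda)^\delta(\Lambda^2+k_\tau^2)^{-2}$. Terms containing $r_\tau$ are treated in the same way.

By Eqs. (12) and (20), all these errors are $O(\Lambda^{-4-\delta}\ln^4\Lambda)$. What remains is $C_X$ times the corresponding term of $\Psi_X^2$.

**Terms with $\sigma=\tau$.** Put $\xi=(\mathbf K_\sigma,\kappa)$ and write $\int d^2p_\sigma\,Z=\Lambda^{-2}\Phi(\xi/\Lambda)$. The function $\Phi$ has bounded derivatives, and it is even because $\chi$ is radial. Taylor expansion gives

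$$
\Phi(\xi)=(v\cdot e_\sigma)^2\int\frac{\chi\,d^2q}{q^4}+b(\xi)\int\frac{\chi\,d^2q}{q^6}+\Phi_r(\xi),\qquad|\Phi_r|+|\xi||\nabla\Phi_r|\lesssim|\xi|^{2+\delta}.\tag{24}
$$

Here $b$ is a quadratic form independent of $\chi$. It vanishes if $v\cdot e_\sigma=0$.

We compare the integral of $|f_\sigma|^2\Phi$ with that of $\sum_{X\ni\sigma}C_X\varphi_\sigma^2\Phi$, the latter taken at $\xi=(0,\mathbf k,0)$. The difference has three parts.

1. The density $|f_\sigma|^2-\sum_X1_{\Omega_X}|A\varphi_\sigma|^2$ has a finite absolute moment of order $2+\delta$. Outside the cones this follows from Eq. (9), since there $d_\sigma\gtrsim\langle K\rangle$. Inside them it follows from the Cauchy–Schwarz inequality and Eq. (20) with a slightly larger $\delta$.

2. The model density on $k<R\lambda$ has a moment of order $2+\delta$ that is $\lesssim\int d\mathbf Q\,|A|^2\lambda^\delta\ln^2(2+\lambda)$. This is finite by Eq. (12).

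3. Inside $\Omega_X$, the density $|A\varphi_\sigma|^2$ multiplies the change of $\Phi$ between $(\mathbf Q,\mathbf k,\kappa)$ and $(0,\mathbf k,0)$. The change of $b$ is $\lesssim\lambda k$, and that of $\Phi_r$ is $\lesssim\lambda k^{1+\delta}$. Both give finite integrals, by the same bound as in part 2.

In each part we may therefore integrate Eq. (24) term by term. Its first term completes $C_2$. Its second term gives a finite number independent of $\chi$, and the sum of these numbers defines $D$. The last term contributes $O(\Lambda^{-4-\delta})$.

Let $\mathcal R(q)$ be $n(q)$ minus the explicit terms of Eq. (1). Since $\delta<1/4$ is arbitrary, the logarithms can be absorbed, and we have shown

$$
\Big|\int d^2q\,\chi(q/\Lambda)\,\mathcal R(q)\Big|\lesssim\|\chi\|_{C^3}\,\Lambda^{-4-\delta}.\tag{25}
$$

**Removing the window.** We use a standard argument from the theory of dilations [20]. The dilation group $\mathcal D_s$ maps $H(\epsilon)$ to $e^{-2s}H(e^{2s}\epsilon)$. Rescaling all the $\epsilon_\sigma$ only adds a constant to $\mathcal L$, so the resolvent (5) is analytic in $s$. The same is then true, near $s=0$, of the eigenprojector $\Pi_s=\mathcal D_s\Pi\mathcal D_s^{-1}$.

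Because $\Pi$ has finite rank, $\Psi=\Pi\psi$ for some smooth, compactly supported $\psi$. Hence $\mathcal D_s\Psi=\Pi_s\mathcal D_s\psi$ is smooth in $L^2$. It follows that all derivatives of $q^2n(q)$ with respect to $\ln q$ are integrable, and therefore bounded. The same holds for $q^2n_X$ by Eq. (22), and hence for $q^2\mathcal R$ on $q>1$.

Now average $q^2\mathcal R$ in $\ln q$ with a smooth kernel of width $\eta$ and unit integral, whose moments of orders $1,\dots,l-1$ vanish. Taylor's theorem and Eq. (25) give

$$
q^2|\mathcal R(q)|\lesssim\eta^l+\eta^{-4}q^{-4-\delta}.
$$

Choose $\eta=q^{-\varepsilon}$ and $l>5/\varepsilon$, with $\varepsilon$ arbitrarily small. This proves Eq. (1).

## 5 Mixtures and identical bosons

The functions $g_\sigma$ follow from the Frobenius recursion for Eq. (17). For $\nu=3$ the first step gives

$$
(a_1)_\sigma=-\frac12\sum_{\tau\ne\sigma}\Big(\ln\epsilon_\tau-\sum_{\tau'\ne\tau}\ln S_{\tau\tau'}\Big).
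$$

For $\nu=2$ it gives $a_1=-\big(\ln(\epsilon_2/S),\,\ln(\epsilon_1/S)\big)$. The next step then shows that $\tilde h=0$ exactly when $\ln S\,\ln(\epsilon_1/\epsilon_2)=0$. When present, the term $\tilde h\ln z$ contributes $O(t^{-2})$ to $g_\sigma$.

For disjoint pairs $S=1$, so $g_\sigma=1$. Then $\Psi_X=1/(k_1^2k_2^2)$ whenever both $k_\sigma^2$ exceed $2$. At large $q$ the density $n_X$ is therefore a power series in $q^{-2}$, and $U_X$ can be absorbed into $D$.

Consider next a triple $ijk$, and let $\alpha$ be the pair $jk$, whether or not it interacts. Put $\mu=m_i(m_j+m_k)/(m_i+m_j+m_k)$, $x=k_\alpha^2=q^2/2\mu$ and $t=\ln x$. Then $2\mu\,n_X=\int d^2p_\alpha\Psi_X^2$.

For $\sigma\ni i$ we may use $\mathbf k_\sigma$ as the integration variable. After the angular integration, $d^2p_\alpha/w^4$ becomes $\pi S_{\alpha\sigma}x^{-2}W(y/x)\,dy$, with

$$
W(u)=\frac{1+u}{[(1+u)^2-4c_{\alpha\sigma}^2u]^{3/2}}=1+(6c_{\alpha\sigma}^2-2)u+O(u^2).\tag{26}
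$$

The highest logarithm comes from the discs in which $k_\sigma^2$ is less than a small fixed fraction of $x$. In such a disc, $\varphi_\sigma^2$ gives the $q^{-4}$ term and a term $(6c_{\alpha\sigma}^2-2)\int^tg_\sigma^2$. The product $2\varphi_\sigma\varphi_\tau$ gives $2G_\sigma(t)$ times the value of $\varphi_\tau$ at the centre, where $k_\tau^2=xS_{\sigma\tau}/S_{\alpha\sigma}$. All other contributions are $O(t^{2\nu-4}/x^3)$. Hence

$$
U_X=4\pi\mu^2\,t^{2\nu-3}\sum_{\sigma\ni i}S_{\alpha\sigma}\Big[\frac{6c_{\alpha\sigma}^2-2}{2\nu-3}+\frac2{\nu-1}\sum_{\tau\ne\sigma}\frac{S_{\alpha\sigma}}{S_{\sigma\tau}}\Big]+O(t^{2\nu-4}),\tag{27}
$$

where the sums run over the interacting pairs of $X$. Table 1 summarizes the cases.

**Table 1.** Asymptotic spectator functions $k^2\varphi_\sigma=g_\sigma$ and tail functions $U_X$.

| Cluster | $g_\sigma(t)$ | $U_X$ |
|---|---|---|
| Three identical bosons | $t-\ln(16\epsilon/9)$ | $\frac{4\pi}9m^2\mathcal P(L)+\text{const}$ |
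| Three interacting pairs | $t+(a_1)_\sigma+O(t^{-2})$ | Eq. (27), order $\ln^3q$ |
| Two pairs sharing a particle | $1+O(t^{-2})$ | Eq. (27), order $\ln q$ |
| Two disjoint pairs | $1$ | const |

Switching off one interaction thus replaces $\ln^3q$ by $\ln q$. This accounts for the suppression reported in Ref. [12].

We can compare Eq. (27) with Table 2 of Ref. [13], which treats particle $b$ of an $aab$ trimer with $\mathcal A=m_b/m_a$. The three terms of our bracket correspond to its entries $n_5$, $n_3$ and $n_4$, and they stand in the ratio

$$
\frac{32\mathcal A(\mathcal A-2)}{3(\mathcal A+1)^2}\;:\;\frac{32\mathcal A}{\mathcal A+1}\;:\;16 .
$$

The first two numbers agree with that table, but it lists $8$ for the third. Each integral in $n_4$ has two logarithmic regions, one for each spectator function, and the derivation in Ref. [12] keeps only one. For identical bosons, in the normalization of Ref. [13], the coefficient of $\ln^3q/q^6$ is therefore $88\pi\Gamma^2/3$ rather than $64\pi\Gamma^2/3$.

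We now evaluate $U_X$ completely for identical bosons, for which $c^2=1/4$ and $\epsilon=|E_2|$. The homogeneous equation reduces to $\hat g'/\hat g=-\ln\epsilon-2M$. Its solution is meromorphic:

$$
\hat g=z^{-2}y_0^{-z}\big[1-\beta z^2+O(z^3)\big],\qquad y_0=\tfrac{16}9\epsilon.
$$

With $L=\ln(x/y_0)$, which is the $L$ of Eq. (2), we get exactly $g=L$ and $G=L^2/2-\beta$. This is the momentum-space form of the function $\ln^2\tilde R-2\omega$ found in Ref. [14]. The constant $\omega=\beta/4$ and the scale factor $\sqrt{64/27}$ both agree with that work. Section 3 shows that this form governs every $N$-body bound state.

Following the decomposition of Refs. [8,13], we write $2\mu\,n_X=n_1+n_2+n_3+n_4$, with

$$
n_1=\frac{\pi\varphi(x)^2}x,\qquad n_2=\frac{3\pi}{2x^2}\int dy\,\varphi^2\,W(y/x),
$$

$$
n_3=\frac{3\pi\varphi(x)}{x^2}\int dy\,\varphi\,W(y/x),\qquad n_4=2\int d^2p\,\frac{\varphi(k_+^2)\varphi(k_-^2)}{(x+p^2)^2}.
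$$

Here $\mathbf k_\pm=(\mathbf k_\alpha\pm\sqrt3\,\mathbf p)/2$. We write $n_5$ for $n_2$ without its $x^{-2}$ term.

The transform $\hat\varphi=\hat g+O(z)$ has its only pole at $z=0$ and decays rapidly along vertical lines. The transform of $y\varphi^2$ is $2y_0^{-z}/z^3$ plus an entire function. We insert the Mellin representations and move the contours to $\mathrm{Re}\,z=-1/4$. Up to constants and errors $O(x^{-1/4}L^2)$, the residues at the origin give

$$
x^3n_3=3\pi L\,\mathrm{Res}\big[x^z\hat\varphi(z)\widetilde W(z)\big],\qquad x^3n_5=3\pi\,\mathrm{Res}\big[z^{-3}e^{Lz}\widetilde W(z-1)\big],
$$

$$
x^3n_4=2\,\mathrm{Res}_z\mathrm{Res}_{z'}\big[x^{z+z'}\hat\varphi(z)\hat\varphi(z')I(z,z')\big].\tag{28}
$$

The two kernels are

$$
\widetilde W(z)=\int_0^\infty du\,u^{z-1}W(u),\qquad I(z,z')=\int d^2p\,\frac{k_+^{2z-2}k_-^{2z'-2}}{(1+p^2)^2}\bigg|_{k_\alpha=1}.
$$

Expansion in $c^2$ shows that $\widetilde W=(1-z+c^2\partial_{c^2})M$. The Legendre recurrence gives

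$$
M(z-1)=-(1-2c^2)M(z)-\frac{2c^2S}{1-z}\,\partial_{c^2}M(z).
$$

Equation (16) then yields, at $c^2=1/4$ and up to $O(z^2)$,

$$
\widetilde W(z)=\frac1z+\ell-\frac23+(\beta-2\ell)z,\qquad\widetilde W(z-1)=-\frac1{2z}-\frac\ell2-\frac76+\frac{7\ell-1-\beta}2\,z.\tag{29}
$$

At $\mathbf k_+=0$ we have $p^2=1/3$ and $k_-=1$. Thus $I$ equals $\frac{3\pi}4(1/z+1/z')$ plus a symmetric function holomorphic at the origin. Only the constant and linear terms of that function multiply logarithms in Eq. (28), so it suffices to know $I(z,z)$ through order $z$.

Put $u=3p^2$, so that $k_+^2k_-^2=|1-ue^{2i\phi}|^2/16$. We average over $\phi$, apply Euler's transformation, and map $u>1$ to $1/u$. This gives

$$
\frac{2}{3\pi}I(z,z)=16^{-z}\int_0^1du\,(1-u^2)^{2z}\,{}_2F_1(z,z;1;u^2)\,\frac{32}{1-u^2}\Big[\frac1{(3+u)^2}+\frac{u^{2-2z}}{(1+3u)^2}\Big].
$$

At $z=0$ the rational factor is $4u/(1-u^2)+\rho(u)$, where

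$$
\rho=\frac{10}{1+u}-\frac3{3+u}-\frac9{1+3u}-\frac4{(3+u)^2}+\frac4{(1+3u)^2}.
$$

Also ${}_2F_1(z,z;1;u^2)=1+z^2\mathrm{Li}_2(u^2)+O(z^3)$. The integral is therefore $1/z+I_a+z(\pi^2/6+2I_b-2I_c)+O(z^2)$, with

$$
\begin{aligned}
I_a&=\int_0^1\rho\,du=4\ln2-3\ell+\tfrac23,\\
I_b&=\int_0^1\rho\ln(1-u^2)\,du=10\ln^22-\tfrac{\pi^2}3-12\ell\ln2-\tfrac32\mathrm{Li}_2(\tfrac14)-\tfrac43\ln2+3\ell,\\
I_c&=\int_0^1\frac{32u^2\ln u\,du}{(1-u^2)(1+3u)^2}=6\ln^22-6\ell\ln2-3\,\mathrm{Li}_2(\tfrac14)-\tfrac83\ln2 .
\end{aligned}
$$

These values follow from partial fractions and the reflection, Landen and duplication formulas for the dilogarithm. Including the factor $16^{-z}$, we find

$$
\frac2{3\pi}I(z,z)=\frac1z+\frac23-3\ell+(6\ell-3\beta)z+O(z^2).\tag{30}
$$

Table 2 lists the residues (28) that result from Eqs. (29) and (30).

**Table 2.** Coefficients of $L^3$, $L^2$ and $L$ in $x^3n_j/\pi$ for identical bosons.

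| | $L^3$ | $L^2$ | $L$ |
|---|---|---|---|
| $n_1$ | $0$ | $1$ | $0$ |
| $n_3$ | $3/2$ | $3\ell-2$ | $-6\ell$ |
| $n_4$ | $3/2$ | $2-9\ell$ | $18\ell-12\beta$ |
| $n_5$ | $-1/4$ | $-(7+3\ell)/4$ | $3(7\ell-1-\beta)/2$ |
| Sum | $11/4$ | $-(3+27\ell)/4$ | $-(6-90\ell+54\beta)/4$ |

The sum is $\mathcal P(L)/4$. By Bose symmetry all triples have the same $C_X$, and $2\mu=4m/3$. This proves Eqs. (2) and (3), with

$$
C_3=\frac{4\pi m^2}9\binom{N-1}2\int d\mathbf Q\,|A(\mathbf Q)|^2.
$$

## 6 Conclusion

We have determined the $q^{-6}$ tail of the momentum density for zero-range bound states in 2D, for any particle number and any masses, with a remainder smaller by a power of $q$. Each triple of particles contributes a single contact. For identical bosons, $C_3$ fixes all three logarithmic terms through the polynomial (3), and $C_3$ is positive in the ground state.

The constant $D$ is given by convergent integrals over the state, as is the non-logarithmic $q^{-6}$ term of two-component fermions [7]. We have not tried to optimize the exponent $1/4$ in the remainder. Our proof covers bound states in free space, and does not address trapped or thermal gases. A natural next step is the periodically compactified geometry of Ref. [13], where the polynomial found here should give way to the log-periodic 3D tail once $q$ exceeds the inverse compactification radius.
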